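# Fully dynamic influence maximization under linear thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

In dynamic influence maximization (DIM), a network on $n$ nodes changes over time and an algorithm must keep a near-optimal set of $k$ seeds. Peng (NeurIPS 2021) maintained a $(1-1/e-\epsilon)$-approximation in networks that only grow, and gave evidence that deletions force $n^{1-o(1)}$ time per update. We remove the restriction to growing networks for the Linear Threshold model. Our algorithm supports arbitrary insertions, deletions and weight changes, keeps the same ratio, and has amortized update time $\tilde O(\sqrt n)$ for every budget and every edge density. A simpler variant has polylogarithmic update time when cascades are shallow or the optimal spread per seed is polylogarithmic. The known lower bound for this model assumes that seeds come from a prescribed set, and our result shows that this assumption cannot be dropped. The main tool is a hierarchy of "twin" nodes whose marginal gains stay nearly equal as the network changes.

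## 1 Introduction

Influence maximization asks for $k$ seed nodes that activate as many nodes as possible, in expectation, under a random diffusion process. The two standard processes are the Independent Cascade (IC) model and the Linear Threshold (LT) model [14]. Real networks gain and lose users and links, so one would like to update a good seed set much faster than one can recompute it.

Peng [16, Theorem 3.1] achieved this for networks that only grow. His algorithm keeps a $(1-1/e-\epsilon)$-approximation in amortized time $O(k\epsilon^{-3}\log^4(n/\delta))$, with failure probability $\delta$. For networks that also shrink, he showed that the Strong Exponential Time Hypothesis (SETH) forces update time $n^{1-o(1)}$, even for very weak approximations [16, Theorems 4.3 and 4.4].

Under IC this lower bound applies to the standard problem. Under LT it applies only to a variant in which some nodes may not be chosen as seeds. This leaves a basic question: *under linear thresholds, can the ratio $1-1/e-\epsilon$ be maintained in sublinear time when both insertions and deletions occur?*

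**Our contribution.** The answer is yes. We give a fully dynamic algorithm for general LT networks with amortized update time $\tilde O(\sqrt n)$, independent of $k$ and of the number of edges (Theorem 3.1). We know of no earlier sublinear bound for any constant ratio, even when $k=1$. Thus the prescribed seed set is essential to the LT lower bound. Assuming SETH for randomized algorithms, the fully dynamic problem is polynomially easier under LT than under IC.

We also obtain update time $\tilde O(\min\{\lambda,D\})$, where $\lambda\le n/k$ bounds the optimal spread per seed and $D$ bounds the depth of cascades (Theorem 3.2). This is polylogarithmic if every node has total incoming weight at most $1-\nu$ for a constant $\nu>0$. It is also polylogarithmic on bipartite networks directed from one side to the other. Bipartite networks were posed as an open case in [16]. We do not prove that $\sqrt n$ is optimal in general.

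**Related work.** Fast static algorithms use the reverse sampling of Borgs et al. [4]. Seddighin [18] and Zhang [21] recently removed the factor $k$ from their running time. Spending a few seeds to shorten reverse searches appears in [13, 21], and our reduction does this too.

Dynamic algorithms that repair stored reverse samples include [15, 17] for IC and [20] for LT. They do not guarantee sublinear update time under deletions. For general monotone submodular functions, beating ratio $1/2$ under insertions and deletions needs polynomially many queries per update [6].

We borrow several tools. Our sampling schedule follows the parallel set cover algorithm of [9]. Cutting walks at terminals and reducing their congestion come from dynamic Schur complements [10, 12]. Building a hierarchy by repeated matching is modeled on [5].

## 2 Preliminary

**Linear Threshold model.** Each edge $(u,v)$ has a weight $w_{u,v}\ge0$, with $\sum_u w_{u,v}\le1$. Each node draws a uniform threshold in $[0,1]$ and becomes active when the weight from its active in-neighbors reaches it. The spread $\sigma(S)$ is the expected number of nodes activated by the seed set $S$. It is monotone and submodular [14]. Let $\mathrm{OPT}=\max_{|S|\le k}\sigma(S)$.

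**Dynamics of network.** Node names come from $V=[n]$, and $V_t$ is the set of nodes present at time $t$. The network starts empty and undergoes $T$ updates, fixed independently of the algorithm's random choices. An update inserts or deletes an isolated node $v$, or inserts, deletes or reweights an edge $(u,v)$. In each case we say that it *touches* $v$. To delete any other node, first delete its edges and charge this to their insertions. Real arithmetic and uniform sampling have unit cost.

Put $\ell=\lceil\log_2(4nT/(\epsilon\delta))\rceil$. The notation $\tilde O$ hides factors $\mathrm{poly}(\ell/\epsilon)$, and $C$ denotes sufficiently large constants. "W.h.p." means with failure probability $2^{-c\ell}$, where $c$ can be made arbitrarily large. All union bounds are over $2^{O(\ell)}$ events. The norm $\|\cdot\|$ is the $\ell_1$ norm.

**Reverse walks.** The *row* of $v$ is the distribution given by $P(v,u)=w_{u,v}$ and $P(v,\bot)=1-\sum_uw_{u,v}$. A *reverse walk* repeatedly draws its next node from the row of its current node. It ends when it draws $\bot$ or a node it has already visited. In the latter case it *closes at* that node. An *$S$-walk* also ends as soon as it visits $S$.

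The *mass* of an event is the sum, over all starting nodes in $V_t$, of its probability. By the live-edge description of LT [14], $\sigma(S)$ is the mass of $S$-walks that end in $S$.

**Loads and gains.** For $z\notin S$, the *load* $f_S(z)$ is the mass of $S$-walks that visit $z$. The *gain* $g_S(z)=\sigma(S\cup\{z\})-\sigma(S)$ is the mass of those that visit $z$ and do not end in $S$. Both are defined to be zero on $S$. Both are nonincreasing in $S$, and
$$g_S\le f_S,\qquad \sigma(X)\le\sigma(S)+\sum_{z\in X}g_S(z).\tag{1}$$

## 3 Dynamic influence maximization with insertions and deletions

**Theorem 3.1.** *Let $1\le k\le n$ and $\epsilon,\delta\in(0,1)$. There is a fully dynamic algorithm for influence maximization under the LT model such that, with probability at least $1-\delta$:*

* *it maintains a $(1-1/e-\epsilon)$-approximate seed set at every time step;*
* *it takes $\tilde O(n)$ initialization time and $\tilde O(\sqrt n)$ amortized time per update.*

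**Theorem 3.2.** *Let $\lambda,D\ge1$. Suppose that at every time $\mathrm{OPT}\le k\lambda$, and every reverse walk has at most $D$ nodes w.h.p. Then the same guarantee can be achieved in amortized time $\tilde O(\min\{\lambda,D\})$, without knowing $\lambda$ or $D$.*

**Technique overview.** An update that touches a seed has almost no effect. So we add touched nodes to the solution and recompute it after about $\epsilon k$ updates. A recomputation first spends $\epsilon k$ seeds to bring all loads below some $K=\tilde O(\mathrm{OPT}/k)$, and then runs a greedy algorithm with few adaptive rounds. Each round needs estimates of all $n$ loads and gains, in implicit form (Section 3.1).

Small loads force short walks. For $K\le\sqrt n$ we can therefore store sampled walks and repair them after each update (Section 3.2).

For $K>\sqrt n$, only $\tilde O(\sqrt n)$ sampled walks are needed, and each can be kept in its own dynamic forest. The difficulty is that these walks are too long to scan, while the best seed may be a single node in the middle of them.

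To find it, we cut the network at random hubs. Two nodes are *twins* if walks through them come from, and go to, nearly the same distributions of hubs. An entropy argument shows that most nodes have a twin. We keep one node of each pair and repeat. An exchange argument shows that twins have nearly equal loads and gains, apart from $\tilde O(\sqrt n+k)$ exceptions that we can locate. Hence only that many nodes need to be evaluated (Section 3.3).

All lemmas are proved in the appendices.

### 3.1 Reducing DIM to load oracles

The accuracy $\eta=1/\mathrm{poly}(\ell/\epsilon)$ is fixed below.

**Definition 3.3 ($K$-oracle).** A $K$-oracle processes the updates and answers queries $S$ with $|S|\le k$. A query is *valid* if $\max_z f_S(z)\le K$ and $\sigma(S)\le4kK/\epsilon$.

An answer consists of a number $\hat\sigma$ and two implicit vectors $\hat f,\hat g$. For either vector and any $\theta>0$, one can count the entries that are at least $\theta$, and retrieve the $j$-th of them, in time $\tilde O(1)$. The oracle has *cost* $\mathcal T$ if the following hold.

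* **(O1)** The answer depends only on the oracle's random tape, the updates so far, and $S$.
* **(O2)** For each time $t$ and valid $S$, there is a *good event* for the tape, holding w.h.p., on which the answer is *accurate*:
$$|\hat\sigma-\sigma(S)|\le\eta(K+\sigma(S)),\qquad \|\hat f-f_S\|_\infty,\ \|\hat g-g_S\|_\infty\le\eta K.$$
* **(O3)** W.h.p. the tape has the following property. Any run whose queries are valid and satisfy their good events takes $\tilde O(n)$ time, plus amortized time $\tilde O(\mathcal T)$ per update and $\tilde O(k\mathcal T)$ per query.

**Lemma 3.4.** *Suppose there is a $K$-oracle of cost $\mathcal T\ge1$ for every power of two $1\le K\le2n$. Then the guarantee of Theorem 3.1 holds with amortized time $\tilde O(\mathcal T)$.*

The reduction uses two procedures that share the variables $S$ and $K$. Assume $\epsilon\le1/10$, and let $\phi\in\{f,g\}$.

> **Algorithm 1: Sweep$(\phi,\theta,c,\beta)$**
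>
> Let $\tau=\lceil C\ell/\beta\rceil$ and $p_j=\min\{1,(1+1/\tau)^j\beta/(3n)\}$. Let $J$ be the first index with $p_J=1$. For rounds $j=0,\dots,J$:
> 1. Query $S$ to a $K$-oracle, and let $Y_j=\{z:\hat\phi(z)\ge\theta+(2j+1)\eta K\}$.
> 2. Go through $Y_j$, *pick* each node independently with probability $p_j$, and add the picks to $S$. At the $c$-th pick of this call, stop and report *full*.

Skipping a geometric number of nodes between picks makes step 2 cost $\tilde O(1)$ per round and per pick. Set
$$k_0=\lfloor\epsilon k\rfloor,\quad c_1=\lfloor\epsilon k/\ell\rfloor+1,\quad \beta_1=\frac1{160\ell},\quad M=\Big\lceil\frac{8J_1\ell}{\epsilon^2}\Big\rceil,\quad\beta_2=\frac1{20M^2},\quad\eta=\frac{\beta_2}{2J_2},$$
where $J_i$ is the value of $J+1$ for $\beta=\beta_i$.

> **Algorithm 2: Select**
> 1. Set $S=\emptyset$ and $K=2^{\lceil\log_2n\rceil}$.
> 2. Run Sweep$(f,K/4,c_1,\beta_1)$. If it is full, undo its picks and go to step 4.
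> 3. Query $S$. If $\hat\sigma\ge kK/\epsilon$, return $S$. Otherwise halve $K$ and go to step 2.
> 4. Let $\Delta=K/M$. For $i=M-1,\dots,1$, run Sweep$(g,i\Delta,k-k_0-|S|,\beta_2)$, stopping if a sweep is full. Return $S$.

**Bounds for one sweep.** Let $S_j$ be the seed set at the start of round $j$. For $\phi=f$, call a node of a reverse walk *active* if no node of $S_j$ occurs at or before it. For $\phi=g$, call it active if the whole walk avoids $S_j$. Then $\phi_{S_j}(z)$ is the mass of walks on which $z$ is active. The *loss* of a pick $z$ is the mass of walks on which both $z$ and an earlier pick of the same round are active.

**Lemma 3.5.** *Suppose $K\ge1$, all loads are at most $K$, and all answers are accurate. Then:*

1. *Every pick $z$ of round $j$ has $\phi_{S_j}(z)\ge\theta$.*
2. *A sweep that is not full ends with $\max_z\phi_S(z)\le\theta+\beta K$.*
3. *The expected total loss of a sweep is at most $2\beta cK$.*

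**Approximation guarantee.** Steps 2 and 3 of Select reduce the loads, and step 4 is a threshold greedy algorithm.

**Lemma 3.6.** *Suppose $|V_t|>k$ and valid queries get accurate answers. Then all queries of Select are valid, and it ends with $|S|\le k-k_0$ and $1\le K\le4\,\mathrm{OPT}$. With probability at least $4/5$, it returns a set with $\sigma(S)\ge(1-1/e-4\epsilon)\mathrm{OPT}$.*

### 3.2 An oracle for small loads

From now on, $L=\mathrm{poly}(\ell/\epsilon)$ is sufficiently large.

**Lemma 3.7.** *If $1\le K\le2n$ and $\max_zf_S(z)\le K$, then an $S$-walk from any present node has $O(K\ell)$ nodes w.h.p.*

Storing walks up to this length, and repairing them as in [20], gives the first oracle.

**Lemma 3.8.** *For every $1\le K\le2n$ there is a $K$-oracle of cost $\min\{K,\lambda,D\}$.*

### 3.3 An oracle for large loads

**Lemma 3.9.** *For every $\sqrt n<K\le2n$ there is a $K$-oracle of cost $\sqrt n$.*

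**Sparse rows.** Replace each row by the empirical distribution of $L$ independent samples from it. Resample a row whenever its node is touched.

**Lemma 3.10.** *Fix a time and a set $S$ with $\max_zf_S(z)\le K$. W.h.p. this replacement changes each quantity $x\in\{\sigma(S),f_S(z),g_S(z)\}$ by at most $\eta(K+x)/10$.*

For the rest of the construction, $P$, walks, loads and gains refer to the sparse network. For a valid query, its loads are at most $2K$ w.h.p.

**Tokens and phases.** We keep $N=\lceil nL/K\rceil=\tilde O(\sqrt n)$ independent *tokens*. A token has a uniform source in $V$ and its own sample from every row, redrawn when the row's node is touched. These determine its reverse walk, which is empty if the source is absent.

Divide the updates into *phases* of length $\Lambda=\lceil\sqrt n\rceil$. Let $P_0$ be the matrix at the start of the current phase. Draw a set $R$ that contains each node independently with probability $\min\{1,C\ell/\Lambda\}$. Define
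$$U=R\cup\{\text{nodes touched so far in the phase}\},\qquad X=U\cup\{y\in V:P(x,y)>0\text{ for some }x\in U\}.$$
Both sets have size $\tilde O(\sqrt n)$ w.h.p. Outside $U$, the rows of $P$ and $P_0$ agree.

At the start of a phase we build $d=C\ell$ levels $V=A_0\supseteq A_1\supseteq\dots\supseteq A_d$. Set
$$\zeta=\frac{\eta}{Cd},\qquad q=\lceil C\ell/\rho\rceil,\qquad\xi=\frac{\zeta}{q+1},$$
where $\rho$ comes from Lemma 3.13. We now describe one level $A=A_i$.

**Hubs.** Let $H^0$ contain each node of $A$ independently with probability $\rho$. We enlarge it to a set $H$ of *hubs*. A *segment* is a reverse walk in $P_0$ that starts at a hub and is stopped at the next hub.

**Lemma 3.11.** *W.h.p. in time $\tilde O(n)$, one can compute $H\supseteq H^0$ with $\mathbb E|H|\le2|H^0|$ such that every $x\notin H$ satisfies*
$$\sum_{h\in H}\Pr[\text{a segment from }h\text{ visits }x]=O(\ell^3).$$

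We store $L$ fresh segments from each hub. W.h.p. each non-hub lies on $\tilde O(1)$ of them.

**Twins.** A *$Q$-walk* follows $P_0$ but may revisit nodes. Before each step it is killed with probability $\xi$ if its current node is in $A$, and with probability $\xi/\Lambda$ otherwise. It ends when it steps into $H$, draws $\bot$, or is killed. Write $Q$ for its substochastic transition matrix.

For $z\in A\setminus H$, define two vectors.

* $a_z(h)$ is the probability that a $Q$-walk from the hub $h$ visits $z$.
* $b_z$ is the distribution of the hub at which a $Q$-walk from $z$ ends, with one extra coordinate for reaching no hub.

By the Markov property, $\kappa_z(h,h')=a_z(h)b_z(h')$ is the probability that a $Q$-walk from $h$ visits $z$ and ends at $h'$. Put $\bar a_z=a_z/\|a_z\|$.

**Lemma 3.12.** *Let $0<r\le1$ and $Z\subseteq A\setminus H$. Suppose $\|a_z\|\ge r$ for all $z\in Z$, and $\max\{\|\bar a_x-\bar a_y\|,\|b_x-b_y\|\}\ge r$ for all distinct $x,y\in Z$. Then $|Z|=O(|H|\ell/r^3)$.*

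**Lemma 3.13.** *For a suitable $\rho=1/\mathrm{poly}(\ell/\epsilon)$, one can compute a matching on $A\setminus H$ of expected size at least $|A|/4-1$. W.h.p. this takes time $\tilde O(n)$, and each matched pair satisfies $\|\kappa_z-\kappa_{z'}\|\le4\zeta$.*

Matched nodes are called *twins*. To get $A_{i+1}$, remove one node of each pair and make its twin its parent. This defines a rooted forest $\mathcal F$ on $V$ of depth at most $d$. While $|A_i|\ge8$, the expected size shrinks by a factor $7/8$ per level. Hence $\mathcal F$ has fewer than $8$ roots w.h.p.

**Exposed nodes.** The *marks* of an $S$-walk are its first node, its last node, and the node at which it closes, if any. A node of the walk is *near* a mark if fewer than $\Lambda$ nodes, and fewer than $q$ nodes of $A$, lie strictly between them. The *endpoint* of the walk is the node of $S$ at which it ends or the node at which it closes, if either exists.

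For a query $S$, the following nodes of $A$ are *exposed* at this level:

* **(E1)** the nodes near a mark of a token's $S$-walk, and, for each token, the nodes on one $Q$-walk from its endpoint;
* **(E2)** for each $x\in X$, the nodes on $L$ $Q$-walks from $x$;
* **(E3)** for each $x\in U\setminus H$ and each stored segment through $x$, the last $q$ nodes of $A$ before $x$;
* **(E4)** the nodes of $S$.

These $Q$-walks are independent entries of the random tape, generated on first use. Within a phase and level, they are indexed by (token, endpoint) in (E1) and by $(x,j)$, $j\le L$, in (E2).

**Lemma 3.14.** *Fix a time and a valid $S$. W.h.p., at every level, any two unexposed twins $z,z'$ satisfy*
$$|f_S(z)-f_S(z')|=O(\zeta K),\qquad |g_S(z)-g_S(z')|=O(\zeta K).$$

**Answering a query.** Cut every edge of $\mathcal F$ that has an end exposed at that edge's level. For the root of each resulting component, estimate the load and gain by counting tokens, each with weight $n/N$. Assign these values to the whole component. Nodes of $S$ are singleton components and get value zero. Estimate $\sigma(S)$ by counting tokens as well. Appendix D shows that this proves Lemma 3.9.

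**Proof of Theorems 3.1 and 3.2.** For Theorem 3.1, apply Lemma 3.4 with the oracle of Lemma 3.8 for $K\le\sqrt n$ and that of Lemma 3.9 for $K>\sqrt n$. For Theorem 3.2, use Lemma 3.8 for every $K$. ∎

## 4 Discussion

Under linear thresholds, the ratio $1-1/e-\epsilon$ can be maintained through arbitrary updates in amortized time $\tilde O(\sqrt n)$. Two questions remain.

1. Is polylogarithmic update time possible on all LT networks? We neither prove nor refute this. One obstacle is the case $K\approx\sqrt n$, where our samples consist of about $\sqrt n$ self-avoiding walks of length about $\sqrt n$.
2. Does a sublinear bound hold against an adversary who chooses updates after seeing the seeds?

## A Probabilistic and algorithmic tools

**Chernoff bound.** Let $0<\eta<1$. A sum of independent $[0,1]$ variables with mean $\mu$ is w.h.p. within $\eta\mu+O(\ell/\eta)$ of $\mu$.

**Adapted indicators.** If indicators $I_i$ have conditional means $p_i$, then $\exp\sum_i((1-1/e)p_i-I_i)$ is a supermartingale. Hence $\sum_ip_i\le2\sum_iI_i+O(\ell)$ w.h.p.

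**Freedman's inequality [11].** Suppose a martingale has increments of absolute value at most $a$ and total conditional variance at most $v$. It ever deviates from its start by $x$ with probability at most $2\exp(-x^2/(2v+2ax/3))$.

**Entropy of a mixture.** If $p=\sum_iw_ip_i$ is a mixture of distributions, Pinsker's inequality gives
$$\mathrm{Ent}(p)-\sum_iw_i\mathrm{Ent}(p_i)=\sum_iw_i\mathrm{KL}(p_i\,\|\,p)\ge\tfrac12\sum_iw_i\|p_i-p\|^2.\tag{2}$$

**Cauchy projections [8].** If $u$ has independent standard Cauchy entries, then $\langle u,x\rangle$ is distributed as $\|x\|Y$ with $Y$ standard Cauchy. Also, $\Pr[|Y|\le1]=1/2$ and $\mathbb E\sqrt{|Y|}<\infty$.

**Linear systems ([1, Theorem 2], using the solver of [7]).** Let $B\ge0$ be an $n\times n$ matrix with $m$ nonzero entries and spectral radius below $1$. Suppose the $\ell_1$ and $\ell_\infty$ operator norms of $(I-B)^{-1}$ are at most $\Gamma$. Then $(I-B)x=y$ can be solved to relative residual $\epsilon'$, with constant probability, in time $(m+n)\,\mathrm{polylog}(n\Gamma/\epsilon')$. Checking the residual and repeating gives success w.h.p.

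**Dynamic trees [19].** A rooted forest supports links, cuts, root and lowest common ancestor queries, and flagging of nodes in amortized time $O(\log n)$. The same bound holds for finding a node's position, the $j$-th node, or the next flagged node on a path to a root.

## B Missing proofs from Section 3.1

**Proof of Lemma 3.5.** If $z\in Y_j$, then $\phi_{S_j}(z)\ge\theta+2j\eta K$, which gives part 1. Since $\phi_S$ is nonincreasing in $S$, it also gives $Y_j\subseteq Y_{j-1}$.

If the sweep is not full, it picks all of $Y_J$. Every other node has value below $\theta+(2J+2)\eta K\le\theta+\beta K$. This is part 2.

For part 3, call a walk *crowded* in round $j$ if more than $\beta/p_j$ of its active nodes lie in $Y_j$. This is impossible for $j\le\tau$, because then $p_j\le\beta/n$.

Let $j>\tau$ and $s=\lfloor\beta/p_j\rfloor+1$. Suppose a fixed walk is crowded in round $j$. Then in each of the preceding $\tau$ rounds $i$, it had at least $s$ nodes in $Y_i$, and none of the first $s$ was picked. Since $p_i\ge p_j/3$, this has probability at most $e^{-\tau sp_j/3}\le e^{-C\ell/3}$. Crowded walks therefore contribute at most $cn(J+1)e^{-C\ell/3}\le\beta cK$ to the expected loss.

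Charge the loss on an uncrowded walk to the earlier pick $z$. Given the history up to this pick, the expected number of later active picks on that walk in the same round is at most $\beta$. Walks on which $z$ is active have mass at most $K$. So each of the at most $c$ picks is charged at most $\beta K$ in expectation. ∎

**Proof of Lemma 3.6.** We maintain the invariant
$$\max_zf_S(z)\le K,\qquad\mathrm{OPT}\le4kK/\epsilon,$$
which holds initially and makes all queries valid.

At step 3, all loads are at most $K/2$ by Lemma 3.5. Thus $\mathrm{OPT}\le\sigma(S)+kK/2$ by (1). There are two cases.

* If $\hat\sigma\ge kK/\epsilon$, then $\sigma(S)\ge kK/(2\epsilon)$. Hence $\mathrm{OPT}\le(1+\epsilon)\sigma(S)$ and $K\le\mathrm{OPT}$.
* Otherwise $\sigma(S)\le1.5kK/\epsilon$ and $\mathrm{OPT}\le2kK/\epsilon$, so halving $K$ preserves the invariant.

A present node outside $S$ has load at least $1$, so a sweep with $K=1$ is full. Hence $K\ge1$ and step 2 runs at most $\ell$ times. The picks it keeps number at most $k_0$.

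Suppose step 4 is reached. The last sweep made a pick of load at least $K/4$, so $K\le4\,\mathrm{OPT}$. In each round, the loads of the picks minus their losses sum to at most the spread of those picks. This spread is at most $\mathrm{OPT}$ because $c_1\le k$. Therefore
$$c_1K/4\le J_1\mathrm{OPT}+\text{loss}.$$
By Markov's inequality, with probability at least $1-16\beta_1\ell=9/10$, every sweep of step 2 has loss at most $c_1K/8$ for its own value of $K$. In that case $K\le8J_1\mathrm{OPT}/c_1$, so $\Delta\le\epsilon\,\mathrm{OPT}/k$.

In step 4, the expected total loss is at most $2M\beta_2kK=k\Delta/10$. With probability at least $9/10$ it is at most $k\Delta$. Assume both events.

During the sweep with threshold $i\Delta$, all gains are at most $(i+2)\Delta$. By (1), each pick raises $\sigma(S)$ by at least
$$i\Delta-\text{its loss}\ \ge\ \frac{\mathrm{OPT}-\sigma(S)}k-2\Delta-\text{its loss}.$$
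If some sweep is full, step 4 makes between $(1-2\epsilon)k$ and $k$ picks. Unrolling the recurrence gives
$$\mathrm{OPT}-\sigma(S)\le e^{-1+2\epsilon}\mathrm{OPT}+3k\Delta\le(1/e+4\epsilon)\mathrm{OPT}.$$
Otherwise all final gains are at most $2\Delta$, and $\mathrm{OPT}-\sigma(S)\le2\epsilon\,\mathrm{OPT}$. ∎

**Proof of Lemma 3.4.** We recompute a set $S$ after every $k_0+1$ updates. If $|V_t|\le k$, take any $\min\{|V_t|,k-k_0\}$ present nodes, which is a $(1-\epsilon)$-approximation.

Otherwise run Select $C\ell$ times. Query each result with its final $K$, and keep the result with the largest $\hat\sigma$. Accurate answers have error at most $5\eta\,\mathrm{OPT}$ here. So, given accurate answers, the kept set is $(1-1/e-5\epsilon)$-approximate w.h.p.

A recomputation makes $\tilde O(1)$ queries. We keep that many independent copies of every oracle and send the $i$-th query to an $i$-th copy. By (O1), this query depends only on the fresh coins of the recomputation and on the tapes of earlier copies. It is therefore independent of the tape that answers it, and its good event holds w.h.p. Consequently, the algorithm agrees w.h.p. with an ideal run in which failed answers are replaced by exact ones. Lemma 3.6 applies to that run.

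Between recomputations, let $W$ be the set of nodes touched since the last one, so $|W|\le k_0$. If $|V_t|\le k$, output $V_t$. Otherwise output the present nodes of $S\cup W$, and note that $k_0\le\epsilon\,\mathrm{OPT}_t$.

Use the subscript $0$ for the last recomputation. For any $Y$, a $(Y\cup W)$-walk never draws from a changed row. Hence $|\sigma_t(Y\cup W)-\sigma_0(Y\cup W)|\le k_0$. By monotonicity and submodularity,
$$\sigma_t(S\cup W)\ge\sigma_0(S)-k_0,\qquad\mathrm{OPT}_t\le(1+\epsilon)\mathrm{OPT}_0+k_0.$$
The output is thus $(1-1/e-8\epsilon)$-approximate, and we rescale $\epsilon$.

There are at most $T/(\epsilon k)$ recomputations, each of amortized cost $\tilde O(k\mathcal T)$. This gives the time bound. ∎

## C Missing proofs from Section 3.2

**Proof of Lemma 3.7.** The *weight* $w(\pi)$ of a path $\pi$ is the product of its transition probabilities. Let $w_s$ be the total weight of simple paths with $s$ edges in $V_t\setminus S$.

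Such a path can be cut into $j+1$ consecutive, possibly trivial, paths in $\binom{s+j}{j}\ge(s/j)^j$ ways. The simple paths in $V_t\setminus S$ that end at a given node $z$ have total weight $f_S(z)\le K$. Choosing the pieces from last to first gives
$$w_s(s/j)^j\le nK^{j+1}.$$
For $j=C\ell$ and $s=\lceil2Kj\rceil$, we get $w_s\le nK2^{-C\ell}$. ∎

**Proof of Lemma 3.8.** Make each pair $(v,i)\in V\times[L]$ a token with source $v$, independently with probability $1/K$. Each token has weight $K/L$.

The tape holds a uniform number for each triple (token, node, number of updates that have touched the node). This number determines the token's draw from the current row. We compute the draw by inverse sampling, using a search tree on the row's weights ordered by node name. Tape entries are generated on first use.

We store the first $CK\ell$ nodes of each token's walk, and for each node the list of stored walks through it. An update only changes the row and adds its node to a pending set $W$. A query does the following.

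1. Recompute the walks whose stored part meets $W$ or whose source is in $W$, and empty $W$.
2. Scan the walks that meet $S$, and subtract the appropriate parts from the node counts to get $\hat f$ and $\hat g$. The number of these walks gives $\hat\sigma$.

Counts are kept in search trees keyed by (count, name), and step 2 is undone before the next query. Property (O1) holds by construction. Property (O2) follows from Lemma 3.7 and the Chernoff bound.

If a token's source is outside $W$, its old and new walks agree until they meet $W$. So w.h.p. the number of walks processed is
$$O\big(\ell+(L/K)(\sigma(S)+\sigma(W)+|W|)\big).$$
At a given time there are at most $T+1$ possibilities for $W$, and we include this bound for all of them in the good event.

By validity and (1), this number is $\tilde O(k+|W|)$. Each stored walk has $\tilde O(\min\{K,D\})$ nodes w.h.p., which gives cost $\min\{K,D\}$.

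By submodularity the number is also $\tilde O(1+(k+|W|)\lambda/K)$. Lemma 3.7 with $S=\emptyset$ shows that w.h.p. all stored walks have $\tilde O(\min\{K,k\lambda\})$ nodes. The product is $\tilde O((k+|W|)\lambda)$, which gives cost $\lambda$. ∎

## D Missing proofs from Section 3.3

**Proof of Lemma 3.10.** In this proof, $P$ is the original matrix. Reveal the $nL$ samples in uniformly random order. Let $P'$ be the conditional expectation of the final matrix given the samples revealed so far.

Each quantity $x$ in the lemma is the mass of an event $E$ of $S$-walks. A walk uses each row at most once, so this mass is affine in each row. Its value $x'$ under $P'$ is therefore a martingale. Stop all these martingales when one of them first violates the claimed bound. Until then, loads are at most $2K$ and $x'\le2(K+x)$.

For an unfinished $S$-walk $\pi$ currently at $v$, let $\psi(\pi,u)$ be the probability of $E$ under $P'$ given that the next draw is $u$. With weights taken under $P'$, put
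$$D_v(u)=\sum_{\pi\text{ at }v}w(\pi)\psi(\pi,u)\in[0,2K].$$
Revealing a sample $u$ of row $v$ changes $x'$ by $(D_v(u)-\mathbb E_{P(v,\cdot)}D_v)/L$.

If row $v$ has $r_v$ unrevealed samples, then $P'(v,\cdot)\ge(r_v/L)P(v,\cdot)$. This fact and the Cauchy–Schwarz inequality give
$$\sum_v\frac{r_v}L\operatorname{Var}_{P(v,\cdot)}D_v\le\sum_v\operatorname{Var}_{P'(v,\cdot)}D_v\le2K\sum_\pi w(\pi)\operatorname{Var}_u\psi(\pi,u)\le2Kx'.$$
For the last step, the walks $\pi$ from one source contribute exactly the variance of $\mathbf 1_E$ for that source, by orthogonality of martingale increments.

With $j$ samples unrevealed, the conditional variance of the next increment is thus at most $2Kx'/(jL)$. The total is $O(K(K+x)\ell/L)$, and increments are at most $2K/L$. Freedman's inequality bounds the failure probability of each quantity by $2\exp(-\Omega(\eta^2L/\ell))$. ∎

**Proof of Lemma 3.11.** We use multiplicative updates as in [2] to build sets $H^1,H^2,\dots$ until one is empty. Let $H=\bigcup_jH^j$ and $s=C\ell$.

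To build $H^{j+1}$, start with $y(x)=1/(4n)$ for all $x$. For each $h\in H^j$ in turn, draw a reverse walk from $h$ and *record* its nodes after $h$. Stop when the walk ends, or just before a node with $y\ge1$, or once the recorded values of $y$ sum to at least $s$. Then multiply $y$ by $1+1/(4s+4)$ on the recorded nodes. After all of $H^j$ is processed, put each $x$ in $H^{j+1}$ independently with probability $\min\{1,y(x)\}$.

Each walk raises $\sum_xy(x)$ by at most $1/4$. For nonempty $H^j$ this gives $\mathbb E|H^{j+1}|\le|H^j|/2$. So $\mathbb E|H|\le2|H^0|$, and w.h.p. there are $O(\ell)$ sets. Each node is recorded $O(\ell^2)$ times per set, so the time is $\tilde O(n)$.

Fix $j$ and $x\notin H$. By the bound for adapted indicators, the conditional probabilities that the walks from $H^j$ record $x$ sum to $O(\ell^2)$ w.h.p.

Now take a fresh walk from $h\in H^j$ that reaches $x$ without stepping into $H^{j+1}$. Under the values of $y$ used for $h$, it would record $x$, unless its earlier nodes have $y$-sum at least $s$. Such nodes all avoid $H^{j+1}$ with probability at most $e^{-s}$ over the final sampling. By Markov's inequality, these exceptions contribute at most $1$ in total w.h.p. Summing over $j$ proves the bound. ∎

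**Proof of Lemma 3.12.** Start one $Q$-walk at each hub and consider only its visits to $Z$. Let $n_x$ be the expected total number of visits to $x$. Let $F(x,y)$ be the expected number of times that a visit to $x$ is followed next by a visit to $y$. Let $\mathrm{in}(x)$ and $\mathrm{out}(x)$ be the expected numbers of walks whose first, respectively last, visit is to $x$. Each of these two functions sums to at most $|H|$.

By the Markov property, the expected number of visits to $y$ from hub $h$ is $n_y\bar a_y(h)$. Conditioning on the next or the previous visit gives, for some distributions $p_x$ and $p'_y$,
$$n_xb_x=\sum_yF(x,y)b_y+\mathrm{out}(x)p_x,\qquad n_y\bar a_y=\sum_xF(x,y)\bar a_x+\mathrm{in}(y)p'_y.$$
Apply (2) to the first identity and sum over $x$. Since $\sum_xF(x,y)=n_y-\mathrm{in}(y)$, we obtain
$$\tfrac12\sum_{x,y}F(x,y)\|b_x-b_y\|^2\le\sum_y\mathrm{in}(y)\,\mathrm{Ent}(b_y)\le|H|\ln(n+1).$$
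The second identity gives the same bound for $\bar a$. By the separation assumption, $\sum_{x\ne y}F(x,y)\le4|H|\ln(n+1)/r^2$.

Finally, $\sum_{z\in Z}\|a_z\|$ is the expected number of distinct nodes of $Z$ visited, summed over the walks. Hence
$$r|Z|\le\sum_{z\in Z}\|a_z\|\le|H|+\sum_{x\ne y}F(x,y).\qquad∎$$

**Proof of Lemma 3.13.** We have $\rho/\xi=O(\ell/\zeta)$ for every $\rho\le1$. Fix $B=O(\ell/\zeta)$, independent of $\rho$, with $B\ge40\rho/\xi$. Then choose $r=\zeta/(CB\ell^2)$, and then $\rho=r^4/(CB\ell)$.

*Few classes.* Let $x_z=(a_z,\|a_z\|b_z)$. By the triangle inequality,
$$\|\kappa_z-\kappa_{z'}\|\le\|a_z-a_{z'}\|+\|a_{z'}\|\,\|b_z-b_{z'}\|\le2\|x_z-x_{z'}\|.$$
A $Q$-walk makes at most $1/\xi$ visits to $A$ in expectation, so $\sum_z\|a_z\|\le|H|/\xi$. Since $\mathbb E|H|\le2\rho|A|$, at most $|A|/10$ nodes have $\|a_z\|>B/2$ in expectation.

Partition the nodes with $\|a_z\|\le2B$ into classes. Those with $\|a_z\|<r$ form one class. Among the others, take a maximal set $Z$ as in Lemma 3.12. Classify each node by a member of $Z$ within distance $r$ in both $\bar a$ and $b$, and by $\lfloor\|a_z\|/r\rfloor$.

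In each class the vectors $x_z$ have diameter $O(Br)$. There are $1+O(|H|B\ell/r^4)$ classes, which is at most $1+|A|/10$ in expectation.

*Computing projections.* Let $\bar H=V\setminus H$ and $G=(I-Q_{\bar H,\bar H})^{-1}$. The matrix $Q$ has $\tilde O(n)$ nonzero entries, and both operator norms of $G$ are at most $n\Lambda/\xi$. So the solver applies $G$ or $G^\top$, to any accuracy $2^{-O(\ell)}$, in time $\tilde O(n)$.

For a given $u$, one solve yields $\langle u,b_z\rangle$ for all $z$. Another yields
$$(u^\top Q_{H,\bar H}G)_z=G(z,z)\langle u,a_z\rangle\quad\text{for all }z.$$
We estimate $G(z,z)\ge1$ as in [3]. If $u$ has random signs on $A\setminus H$ and is zero elsewhere, then $u_z(Gu)_z$ has mean $G(z,z)$ and absolute value at most $1/\xi$. Averaging $\tilde O(1)$ trials gives relative error $r/2$ w.h.p.

We can thus compute any given linear functional of all the vectors $\tilde x_z=t_zx_z$ in time $\tilde O(n)$, where the factors $t_z\in[1-r,1+r]$ are fixed by these estimates.

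*Hashing.* Keep the nodes $z\in A\setminus H$ with $t_z\|a_z\|\le B$. Hash $z$ to the tuple
$$\big(\lfloor\langle u_j,\tilde x_z\rangle/\zeta+s_j\rfloor\big)_{j\le C\ell},$$
where the $u_j$ are independent Cauchy vectors and the $s_j$ are uniform in $[0,1]$. W.h.p. all Cauchy entries are at most $2^{O(\ell)}$ in absolute value, and solver errors change no hash value. Match nodes arbitrarily within each bucket.

Two vectors at distance at least $\zeta$ collide with probability at most $2^{-C\ell}$. So w.h.p. every matched pair has $\|x_z-x_{z'}\|\le2\zeta$, and hence $\|\kappa_z-\kappa_{z'}\|\le4\zeta$.

Two nodes of one class are separated with probability at most
$$C\ell\cdot\mathbb E\min\{1,O(Br/\zeta)|Y|\}=O\big(\ell\sqrt{Br/\zeta}\big)\le1/10.$$
Comparing each node with one kept representative of its class, the expected number of buckets is at most $1+|A|/5$. At least $4|A|/5$ nodes are kept in expectation, and each bucket leaves at most one node unmatched. Allowing for the failure events, the expected matching size is at least $|A|/4-1$. ∎

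**Proof of Lemma 3.14.** Fix a level, and assume that all loads are at most $2K$. Let $\mathrm{hit}(x,z)$ be the probability that a $Q$-walk from $x$ visits $z$, counting its start. Let $e(x)$ be the mass of $S$-walks with endpoint $x$. For $z\in A\setminus(H\cup S)$, define
$$\begin{aligned}
\mathrm{near}(z)&=\text{the mass of $S$-walks on which $z$ is near a mark},\\
\mathrm{fwd}(z)&=\sum_xe(x)\,\mathrm{hit}(x,z)+K\sum_{x\in X}\mathrm{hit}(x,z),\\
\mathrm{back}(z)&=K\sum_{h\in H}\Pr[\text{a segment from $h$ would expose $z$ under (E3)}].
\end{aligned}$$
Condition on the sparse network, on $R$ and on the hierarchy. Each of the four terms above is at most $K/L$ times the expected number of successes among independent trials that expose $z$. A term larger than $\zeta K$ therefore exposes $z$ except with probability $e^{-\zeta L}$. So w.h.p. all three quantities are $O(\zeta K)$ at every unexposed node.

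*Step 1: most walks through an unexposed node are clean.* Call an $S$-walk *regular* if any $\Lambda$ consecutive nodes on it include a node of $R$, and any $q$ successive nodes of $A$ on it include a node of $H^0$. The sampling of $R$ and $H^0$ is independent of the law of $S$-walks. By Markov's inequality, irregular walks have mass at most $\zeta K$ w.h.p.

The *block* of $z$ on a walk is the maximal run of consecutive non-hubs that contains $z$. Call $z$ *clean* if its block contains no mark and no node of $U$, and the hub before the block is not in $U$. A block without marks has a hub on each side.

Let $\mathrm{bad}(z)$ be the mass of $S$-walks through $z$ that are irregular or on which $z$ is not clean. We claim that $\mathrm{bad}(z)=O(\zeta K)$ for unexposed $z$.

We use the following observation. Suppose a stretch of a walk takes at most $\Lambda$ steps, none from $U$ and at most $q$ from $A$. Then
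$$\text{its $Q$-weight is at least $1-(q+1)\xi=1-\zeta$ times its $P$-weight.}\tag{3}$$

A regular walk on which $z$ is not clean falls into one of four cases.

1. A node of $U$ is the preceding hub, or lies in the block at or before $z$. Take $x=z$ if $z\in U$, and otherwise let $x$ follow the last such node. Then $x\in X$, and (3) applies from $x$ to $z$. These walks have mass at most $2K\sum_{x\in X}\mathrm{hit}(x,z)/(1-\zeta)$.
2. Case 1 fails and the block contains the first node. Then $z$ is near that mark.
3. Cases 1 and 2 fail, and the block contains a node of $U$ after $z$. From the preceding hub to the first such node, the walk follows $P_0$. These walks have mass at most $2\,\mathrm{back}(z)$.
4. The block contains a mark and no node of $U$. Then $z$ is near that mark.

This proves the claim.

*Step 2: removing the block.* Let $\phi\in\{f,g\}$. A *frame* from $h$ to $h'$ is a pair $(\pi,\pi')$ such that:

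* $\pi$ is an unfinished $S$-walk currently at a hub $h\notin U$;
* $\pi'$ is a complete $S$-walk from a hub $h'\notin\pi$, run with the nodes of $\pi$ treated as already visited.

The weight of $\pi'$ includes its final draw. For fixed $\pi$ and $h'$, these weights sum to $1$.

Let $\Psi(h,h')$ be the sum of $w(\pi)w(\pi')$ over frames from $h$ to $h'$. When $\phi=g$, we keep only the frames in which $\pi'$ does not end in $S$. Then $0\le\Psi(h,h')\le f_S(h)\le2K$.

A regular walk on which $z$ is clean splits uniquely into a frame and a path from $h$ to $h'$ whose interior is the block of $z$. By (3),
$$(1-\zeta)\big(\phi_S(z)-\mathrm{bad}(z)\big)\le\langle\Psi,\kappa_z\rangle.\tag{4}$$

*Step 3: inserting a block through the twin.* The quantity $\langle\Psi,\kappa_{z'}\rangle$ is the sum of $w(\pi)Q(\gamma)w(\pi')$ over frames and $Q$-walks $\gamma$ from $h$ to $h'$ that visit $z'$.

The *obstruction* of such a triple is the first interior position of $\gamma$ whose node lies in $U\cup S$ or has occurred earlier in $\pi\gamma$. Up to the obstruction, or throughout if there is none, $\gamma$ uses unchanged rows. There its $Q$-weight is at most its $P$-weight. We split the sum into four parts.

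1. *There is no obstruction, and $\pi'$ avoids the interior of $\gamma$.* Then $\pi\gamma\pi'$ is an $S$-walk counted by $\phi_S(z')$, and it determines the triple. This part is at most $\phi_S(z')$.
2. *There is no obstruction, and $\pi'$ meets the interior of $\gamma$.* Cut $\pi'$ at the first meeting. We get an $S$-walk that closes inside the block of $z'$. For each such walk, the discarded continuations have total weight at most $1$. This part is at most $\mathrm{bad}(z')$.
3. *The node $z'$ occurs on $\gamma$ before the obstruction.* The portion of $\pi\gamma$ up to the obstruction is an initial part of an $S$-walk, and $z'$ is not clean on any completion of it. These initial parts are mutually exclusive events. The remainders of each have total weight at most $1$. This part is also at most $\mathrm{bad}(z')$.
4. *The node $z'$ first occurs on $\gamma$ at or after the obstruction.* Let $x$ be the node at the obstruction. The remainders of each initial part have total weight at most $\mathrm{hit}(x,z')$. Initial parts that end in $S$ at $x$, or close at $x$, have total weight at most $e(x)$. Those that arrive at a new node $x\in U\setminus S$ have total weight at most $2K$. This part is at most $2\,\mathrm{fwd}(z')$.

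Therefore
$$\langle\Psi,\kappa_{z'}\rangle\le\phi_S(z')+2\,\mathrm{bad}(z')+2\,\mathrm{fwd}(z').\tag{5}$$
For twins, $|\langle\Psi,\kappa_z-\kappa_{z'}\rangle|\le8\zeta K$ by Lemma 3.13. If both are unexposed, (4) and (5) give $\phi_S(z)\le\phi_S(z')+O(\zeta K)$. Exchanging $z$ and $z'$ completes the proof. ∎

**Proof of Lemma 3.9.** The answer is defined by the tape, the updates and $S$, so (O1) holds.

*Accuracy.* Each node is joined to the root of its component by at most $d$ uncut edges. By Lemma 3.14, their loads and gains differ by $O(d\zeta K)\le\eta K/2$. Lemma 3.10 and the Chernoff bound for token counts now give (O2).

We add two further Chernoff bounds to the good event. First, each node outside $S$ lies on the $S$-walks of $O(L)$ tokens. Second, only $\tilde O(k)$ tokens meet $S$, which follows from validity.

*Updates.* A token's samples form a graph of out-degree at most one. We store it as a dynamic forest, creating nodes on first use. One arc of each cycle is kept separately at the root of its tree. Changing an arc takes $O(1)$ forest operations, including a check of whether the old root's separate arc can now be linked.

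The token's walk is the tree path from its source to the root. If the root has a separate arc, the walk continues from that arc's head and closes at the lowest common ancestor of the head and the source. So all the path operations of Appendix A apply to walks.

An update costs $\tilde O(N)=\tilde O(\sqrt n)$. Starting a phase costs $\tilde O(n)$ by Lemmas 3.11 and 3.13, which is $\tilde O(\sqrt n)$ per update.

*Exposed nodes.* W.h.p. every $Q$-walk on the tape has $\tilde O(\sqrt n)$ steps and $\tilde O(1)$ visits to $A$. Thus each token and each node of $X$ exposes $\tilde O(1)$ nodes, which can be listed in time $\tilde O(\sqrt n)$. For (E3), we keep the subsequence of nodes of $A$ on each stored segment, and an index of the segments through each node.

We cache all these lists. Those for (E2) and (E3) are computed once per node and phase. Only $\tilde O(\sqrt n)$ nodes enter $X$ during a phase, so they cost $\tilde O(n)$ per phase.

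Let $W$ be the set of nodes touched since the previous query. Within a phase, a token's list for (E1) can change only if one of the following holds:

* its source is in $W$;
* its current walk meets $W\cup S$;
* its walk met the previous query set at the time of that query.

We find these tokens in time $\tilde O(N(k+|W|))$. W.h.p. each node is the source of $\tilde O(1)$ tokens. Together with the good events of the two queries, this bounds their number by $\tilde O(k+|W|)$. Recomputing their lists costs $\tilde O((k+|W|)\sqrt n)$. At the first query of a phase, we recompute all lists in time $\tilde O(n)$.

*Counting.* An exposed node cuts at most one edge at its level. So there are $\tilde O(\sqrt n+k)$ component roots. The set of roots changes by $\tilde O(k+|W|)$ nodes between consecutive queries of a phase.

We keep the roots, which include $S$, flagged in all $N$ dynamic forests. This costs $\tilde O((k+|W|)\sqrt n)$ per query, plus $\tilde O(n)$ per phase. We then list the flagged nodes on each token's $S$-walk. Each root outside $S$ is listed $O(L)$ times, so all counts are found in time $\tilde O(\sqrt n+k)$.

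*Representation.* Number the nodes of $\mathcal F$ in preorder at the start of the phase. Every subtree is an interval. The subtrees of the component roots therefore split $V$ into $\tilde O(\sqrt n+k)$ intervals, each inside one component. We sort these intervals by estimated value and compute prefix sums of their lengths. This supports counting and retrieval in time $\tilde O(1)$.

The sizes $|W|$ sum to at most $T$ over all queries. Hence (O3) holds with $\mathcal T=\sqrt n$. ∎
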